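\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\size}{\operatorname{size}}

\title[Hardness of Finding a Sparse Factor]{NP-Hardness of Finding a Sparse Factor of a Lacunary Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a nontrivial factor of a sparse polynomial $F\in\mathbb Z[x]$, even when $F$ is known to be the product of two sparse polynomials. This answers a problem of Roche in the negative. The hard instances are square-free and have no cyclotomic factor. They also show that the number of terms of the sparsest proper divisor is NP-hard to approximate within any polynomial factor. Finding a sparse irreducible factor that is promised to exist is hard as well.
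\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{lacunary}, or \emph{sparse}, polynomial is stored as the list of its nonzero terms, with coefficients and exponents in binary. Its complete factorization can be exponentially longer than this list, as $x^p-1$ shows for a prime $p$. It is therefore natural to ask only for a factor that is itself short. Roche \cite[Open Problem~7]{Roche} posed the problem in this form: given a sparse $F\in\mathbb Z[x]$ that has a factor with at most $s$ terms, find any such factor in time polynomial in $s$ and the length of the input. We show that this cannot be done unless $\mathrm P=\mathrm{NP}$. It does not help to know that the cofactor is sparse too, or to allow an answer with more than $s$ terms.

For a nonzero $P\in\mathbb Z[x]$, let $\supp(P)$ be the set of exponents that occur in $P$, and let $\|P\|_1$ be the sum of the absolute values of its coefficients. Put
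\[
 \size(P)=|\supp(P)|\cdot\log_2\bigl(2\|P\|_1(1+\deg P)\bigr).
\]
This quantity is at least $|\supp(P)|$ and is polynomially equivalent to the length of the list of terms. All algorithms read and write polynomials as such lists. A \emph{proper divisor} of $F$ is a divisor $G$ of $F$ in $\mathbb Z[x]$ with $0<\deg G<\deg F$.

\begin{theorem}\label{thm:main}
Suppose that some algorithm, running in time polynomial in $s$, outputs a proper divisor of $F$ whenever it is given an integer $s$ and a polynomial $F\in\mathbb Z[x]$ of size at most $s$ that is the product of two nonconstant integer polynomials of size at most $s$. Then $\mathrm P=\mathrm{NP}$. If a bounded-error randomized algorithm does this, then $\mathrm{RP}=\mathrm{NP}$.
\end{theorem}

We reduce from \textsc{Exact Cover}, which is NP-complete \cite{Karp}. An instance is a list of nonempty subsets $S_1,\ldots,S_k$ of $\{1,\ldots,m\}$, and an exact cover is a sublist that partitions $\{1,\ldots,m\}$.

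\begin{theorem}\label{thm:reduction}
Fix an integer $C\ge1$. From an instance of \textsc{Exact Cover} one can compute, in deterministic polynomial time, an integer $s$ and a primitive polynomial $F\in\mathbb Z[x]$ with $\size(F)\le s$ such that the following hold.
\begin{enumerate}
\item If there is an exact cover, then $F=GH$ with proper divisors $G$ and $H$ of size at most $s$.
\item If there is no exact cover, then every proper divisor of $F$ has more than $s^C$ terms.
\item The polynomial $F$ is reducible and square-free, and none of its roots is an algebraic integer. Both $s$ and $\deg F$ are bounded by a polynomial in the length of the instance.
\end{enumerate}
\end{theorem}

Thus the least number of terms of a proper divisor is NP-hard to approximate within any fixed power of the input size, even for polynomials without cyclotomic factors. Because the degree is polynomially bounded, deciding whether there is a proper divisor with at most $s$ terms is NP-hard for densely written input too.

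Roche's problem can also be read as asking for an irreducible factor. The answer is the same under that reading.

\begin{theorem}\label{thm:irreducible}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item It is NP-hard to distinguish primitive polynomials $F\in\mathbb Z[x]$ all of whose irreducible factors have more than $2^{\size(F)^c}$ terms and are proper divisors from polynomials that are irreducible.
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm running in time polynomial in $s$ and $\size(F)$ outputs an irreducible factor of every primitive $F$ that has an irreducible factor with at most $s$ terms.
\end{enumerate}
\end{theorem}

\subsection{Previous Work on Finding Sparse Factors}\label{subsec:previous}

The known polynomial-time algorithms look for factors of a restricted shape. Cucker, Koiran, and Smale found the integer roots of a lacunary polynomial \cite{CKS}, and Lenstra found all factors of bounded degree \cite{Lenstra}. Multivariate versions are given in \cite{KaltofenKoiran,Grenet}. Giesbrecht and Roche computed sparse roots of lacunary perfect powers \cite{GiesbrechtRoche}. Filaseta, Granville, and Schinzel found a factor of a reducible nonreciprocal polynomial in time polynomial in the logarithm of the degree, when the number of terms and the height are fixed \cite{FGS}. For multivariate polynomials of bounded individual degree, Chuyoon and Shpilka computed all sparse divisors in deterministic polynomial time \cite{ChuyoonShpilka}. By Theorem~\ref{thm:reduction}, unless $\mathrm P=\mathrm{NP}$, no algorithm for that task has polynomial dependence on the degree, even in one variable. The dual problem of sparse multiples is studied in \cite{GRT}.

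Hardness results begin with Plaisted, who encoded truth assignments by roots of unity and proved that detecting a common factor of two sparse polynomials is NP-hard \cite{Plaisted77,Plaisted84}. The common factors in his reduction are cyclotomic, and it has been suggested that more might be computable once such factors are excluded \cite{DavenportCarette,Roche}. Theorem~\ref{thm:reduction} shows that excluding them does not make sparse divisors easy to find. Recent papers treat output-sensitive greatest common divisors \cite{CaoGCD} and divisibility over finite fields \cite{CaoDiv}. The closest result is that of Cao, Gao, Huang, and Nie, who proved that irreducibility of sparse integer polynomials is coNP-hard \cite{CaoIrr}. Theorem~\ref{thm:irreducible}(1) is a gap version of their theorem.

On the structural side, von zur Gathen and Kaltofen used products of geometric sums in separate variables to produce dense factors of sparse polynomials \cite{GK}. See \cite{BHS} for a recent construction of a different kind. Mishra constructed univariate polynomials with $t$ terms all of whose irreducible factors have $\exp(\Omega(\sqrt{t/\log t}))$ terms \cite{Mishra}. We use two of his techniques. One is to obtain a dense irreducible polynomial as a linear combination of cyclotomic products with no common factor. The other, needed only for Theorem~\ref{thm:irreducible}, is to bound supports from below by evaluating at fifth roots of unity.

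\subsection{A Naive Factor-and-Recombine Strategy}

The obvious way to find a sparse divisor is to compute the irreducible factors and multiply some of them together. The first step is too expensive for lacunary input, but this says little about Roche's problem: $x^p-1$ has the factor $x-1$. Hardness of reducibility does not decide the problem either. A reducible polynomial may have no sparse proper divisor, and on such an input the algorithm is allowed to fail.

Our instances show that the second step is an obstruction in its own right. For fixed $C$, the polynomial $F$ of Theorem~\ref{thm:reduction} can be factored completely in polynomial time \cite{LLL}, with an exponent depending on $C$. Deciding which products of its irreducible factors are sparse is, however, the given instance of \textsc{Exact Cover}.

Our theorems do not address algorithms that return a factor as an arithmetic circuit, nor inputs for which \emph{every} irreducible factor is promised to be sparse.

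\subsection{An Overview of the Proof}

We first turn the instance into integer vectors $v_1,\ldots,v_n$ with sum zero, whose nonempty proper zero-sum subfamilies correspond to exact covers. Each $v_e$ is recorded in the zeros and poles of a rational function $V_e/T$ of degree zero. The product of these functions over a set $J$ is $1$ if $\sum_{e\in J}v_e=0$, and has a pole otherwise.

Next, poles are converted into terms. For a large odd $\ell$, each $U_e(x)=T(x^\ell)V_e(x)/T(x)$ is a polynomial. A product of the $U_e$ is a short polynomial in $x^\ell$ in the zero-sum case, and has about $\ell$ terms otherwise. Multiplying $r$ copies of $U_e$, placed at widely separated scales, gives a polynomial $P_e$ for which the second count becomes about $\ell^r$.

The $P_e$ have many small cyclotomic factors, which must be removed. We put
\[
 F_e=2^{N+e}P_e+Y,\qquad F=F_1\cdots F_n.
\]
The polynomial $Y$ is a sum of $r$ pieces, each of which cancels the denominator $T$ at all scales but one. The pieces have no common root, and this makes every $F_e$ irreducible. On the other hand, any product that involves $Y$ keeps a pole at only one scale at a time, and so has only about $\ell$ terms. Adding $Y$ therefore destroys the unwanted factors and preserves the gap. Every divisor of $F$ has either at most $\ell^2$ terms or more than $\ell^{r-1}$ terms, and the first case occurs exactly for the zero-sum subfamilies.

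\section{An Explicit Irreducibility Criterion}\label{sec:criterion}

In \cite{Mishra}, the coefficients of an irreducible linear combination come from Hilbert's irreducibility theorem. A reduction needs explicit coefficients, and ours must have bit length much smaller than the degree. This section provides them.

\subsection{Combining equations at roots of unity}

We use twice the fact that a nonzero algebraic integer has a conjugate of modulus at least one.

\begin{lemma}\label{lem:combine}
Let $B_0,\ldots,B_w\in\mathbb Z[x]$, and let $R$ be an integer greater than every $\|B_j\|_1$. A root of unity is a root of $\sum_jR^jB_j$ if and only if it is a root of every $B_j$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity with $\sum_jR^jB_j(\zeta)=0$, and suppose that $j$ is the least index with $B_j(\zeta)\ne0$. Then
\[
 \frac{B_j(\zeta)}{R}=-\sum_{i>j}R^{i-j-1}B_i(\zeta)
\]
is a nonzero algebraic integer. All its conjugates have modulus at most $\|B_j\|_1/R<1$, which is impossible. The converse is clear.
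\end{proof}

\subsection{A large leading coefficient leaves one nonmonic factor}

From now on, a \emph{binomial} means a polynomial $x^a\pm1$ with $a\ge1$. The next criterion is in the spirit of Cavachi's theorem on $f+pg$ for large primes $p$ \cite{Cavachi}. The special form of $A$ allows a multiplier whose bit length depends only logarithmically on the degree.

\begin{proposition}\label{prop:criterion}
Let $A,B\in\mathbb Z[x]$ be monic, of degrees $D$ and $D-1$ respectively. Suppose that $A$ is a power of $x$ times a quotient of two products of binomials, with at most $q$ binomials in all, where $q\ge1$. Let $N$ be an integer with
\begin{equation}\label{eq:N-condition}
 2^N>\|B\|_1(2D)^q.
\end{equation}
Then $2^NA+B=\Phi Q$, where $Q\in\mathbb Z[x]$ is nonconstant, primitive, and irreducible with leading coefficient $2^N$, and $\Phi\in\mathbb Z[x]$ is monic. The roots of $\Phi$ are exactly the common roots of $A$ and $B$.
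\end{proposition}

\begin{proof}
Put $F=2^NA+B$. Its leading coefficient is $2^N$ with $N\ge1$, and its coefficient of $x^{D-1}$ is odd. Hence $F$ is primitive, and is a product of nonconstant primitive irreducible polynomials with positive leading coefficients. Reduction modulo $2$ lowers the degree of $F$ by exactly one. Therefore exactly one of these factors, say $Q$, has an even leading coefficient. The other leading coefficients are odd divisors of $2^N$, so the product $\Phi$ of the other factors is monic.

A common root of $A$ and $B$ is an algebraic integer and a root of $F$. It is not a root of $Q$, which is primitive, irreducible, and not monic. So it is a root of $\Phi$.

Conversely, let $\alpha$ be a root of $\Phi$, and suppose that $A(\alpha)\ne0$. Since $A(\alpha)$ is an algebraic integer, we may replace $\alpha$ by a conjugate and assume that $|A(\alpha)|\ge1$. Then
\begin{equation}\label{eq:root-inequality}
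 2\|B\|_1<2^N|A(\alpha)|=|B(\alpha)|\le\|B\|_1\max\{1,|\alpha|\}^D.
\end{equation}
It follows that $|\alpha|^{-1}<2^{-1/D}\le1-1/(2D)$. For every $a\ge1$ this gives
\[
 (2D)^{-1}|\alpha|^a\le|\alpha^a\pm1|\le2D|\alpha|^a .
\]
Applying these bounds to the binomials in $A$, we get $|A(\alpha)|\ge(2D)^{-q}|\alpha|^D$. Together with \eqref{eq:root-inequality}, this yields $2^N\le\|B\|_1(2D)^q$, contrary to \eqref{eq:N-condition}. Hence $A(\alpha)=0$, and then $B(\alpha)=0$.
\end{proof}

\section{Construction Using Quotients of Binomials}\label{sec:construction}

Fix an integer $r\ge3$ and an instance $S_1,\ldots,S_k\subseteq\{1,\ldots,m\}$ of \textsc{Exact Cover}. Put $n=k+2$ and $[n]=\{1,\ldots,n\}$. Repeating a set in the list does not change the answer, so we assume that
\begin{equation}\label{eq:n-large}
 n\ge\max\{m+2,\,r\}.
\end{equation}

\subsection{From exact covers to poles}

For $e\le k$, let $v_e\in\mathbb Z^m$ be the indicator vector of $S_e$. With $\mathbf 1=(1,\ldots,1)$, set
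\[
 v_{k+1}=-\mathbf 1,\qquad v_{k+2}=\mathbf 1-\sum_{e=1}^kv_e.
\]
The entries $v_{e,j}$ have absolute value at most $n$. For $J\subseteq[n]$, write $v_J=\sum_{e\in J}v_e$, and call $J$ \emph{balanced} if $v_J=0$. The set $[n]$ is balanced, so the complement of a balanced set is balanced.

\begin{lemma}\label{lem:balanced}
An exact cover exists if and only if some nonempty proper subset of $[n]$ is balanced.
\end{lemma}

\begin{proof}
A set $I\subseteq\{1,\ldots,k\}$ indexes an exact cover precisely when $I\cup\{k+1\}$ is balanced. This proves one direction. For the other, suppose that $J$ and its complement are nonempty and balanced. No nonempty subset of $\{1,\ldots,k\}$ is balanced, because the $S_e$ are nonempty. Hence each of the two sets contains exactly one of $k+1$ and $k+2$, and one of them has the form $I\cup\{k+1\}$.
\end{proof}

Define
\begin{align*}
 T(x)&=\prod_{j=1}^m(x^{2j+1}+1)^{n}\,(x+1)^{(2j+1)n},\\
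 V_e(x)&=\prod_{j=1}^m(x^{2j+1}+1)^{n+v_{e,j}}\,(x+1)^{(2j+1)(n-v_{e,j})}\qquad(e\in[n]).
\end{align*}
These polynomials are monic, have constant term $1$, and all have degree
\[
 d=2nm(m+2).
\]
Each is a product of at most $d$ binomials $x^a+1$ with $a$ odd. For any family of polynomials indexed by $[n]$, a subscript $J$ will denote the product over $J$. Thus $V_J=\prod_{e\in J}V_e$.

\begin{lemma}\label{lem:pole}
If $J$ is balanced, then $V_J=T^{|J|}$. Otherwise $V_J/T^{|J|}$ is not a polynomial.
\end{lemma}

\begin{proof}
Writing $v_{J,j}$ for the entries of $v_J$, we have
\[
 \frac{V_J}{T^{|J|}}=\prod_{j=1}^m\left(\frac{x^{2j+1}+1}{(x+1)^{2j+1}}\right)^{v_{J,j}} .
\]
The first assertion follows. If $v_J\ne0$, let $j$ be the largest index with $v_{J,j}\ne0$. A primitive $(4j+2)$-th root of unity is a root of $x^{2j+1}+1$, but not of $x^{2i+1}+1$ for $0\le i<j$. It is therefore a zero or a pole of the product, which is thus nonconstant. A nonconstant quotient of two polynomials of equal degree is not a polynomial.
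\end{proof}

\subsection{From poles to many terms}

Set
\begin{equation}\label{eq:parameters}
 \Delta=n^2d+1,\qquad \ell=\Delta^{2r},\qquad M=2nd\ell .
\end{equation}
Since $d$ is even, $\ell$ is odd. Hence $x^a+1$ divides $x^{a\ell}+1$, and $T(x)$ divides $T(x^\ell)$. We may therefore define monic integer polynomials
\begin{equation}\label{eq:U-and-P}
 U_e(x)=\frac{T(x^\ell)}{T(x)}\,V_e(x),\qquad
 P_e(x)=\prod_{i=0}^{r-1}U_e\bigl(x^{M^i}\bigr).
\end{equation}
Every $U_e$ has degree $d\ell$, and every $P_e$ has degree
\[
 D=d\ell\,(1+M+\cdots+M^{r-1})<M^r .
\]

\begin{lemma}\label{lem:dense}
If $J$ is not balanced, then $|\supp(P_J)|\ge\ell^{\,r-1/2}$.
\end{lemma}

\begin{proof}
Put $d'=|J|d$, and expand $V_J/T^{|J|}=\sum_{a\ge0}\gamma_ax^a$ as a power series, so that $\gamma_0=1$. The numerator and denominator have degree $d'$, and the denominator has constant term $1$. Consequently, for $a>d'$, the coefficient $\gamma_a$ is a linear combination of $\gamma_{a-1},\ldots,\gamma_{a-d'}$. If $d'$ consecutive coefficients with positive indices vanished, then all later ones would vanish. The series would be a polynomial, contrary to Lemma~\ref{lem:pole}. So the number of nonzero coefficients among $\gamma_0,\ldots,\gamma_{\ell-1}$ is at least
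\[
 1+\left\lfloor\frac{\ell-1}{d'}\right\rfloor\ge\frac{\ell}{d'}\ge\frac{\ell}{\Delta}.
\]
Since $T(x^\ell)\equiv1\pmod{x^\ell}$, these are also the first $\ell$ coefficients of $U_J$.

Finally, $\deg U_J\le nd\ell<M$. By uniqueness of expansions in base $M$, no two terms combine when $P_J=\prod_iU_J(x^{M^i})$ is multiplied out. Hence
\[
 |\supp(P_J)|=|\supp(U_J)|^r\ge(\ell/\Delta)^r=\ell^{\,r-1/2}.\qedhere
\]
\end{proof}

\subsection{Making the factors irreducible}

For $0\le i<r$, put
\[
 Y_i(x)=\prod_{\substack{0\le h<r\\ h\ne i}}T\bigl(x^{M^h}\bigr)^n .
\]

\begin{lemma}\label{lem:no-common-root}
The polynomials $Y_0,\ldots,Y_{r-1}$ have no common root.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a common root. From $Y_0(\alpha)=0$ we obtain an index $h$ with $T(\alpha^{M^h})=0$, and from $Y_h(\alpha)=0$ we obtain a second such index. Call the two indices $h_1<h_2$. The number $\beta=\alpha^{M^{h_1}}$ satisfies $\beta^a=-1$ for some odd $a$. As $M$ is even, $\alpha^{M^{h_2}}$ is an even power of $\beta$, and so it has odd order. But every root of $T$ has even order.
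\end{proof}

Let $R=2^{rnd}$. Since $\|T\|_1\le2^d$, we have $\|Y_i\|_1<R$ for all $i$. Moreover, $\deg Y_i<\deg Y_0<D$ for $i\ge1$, because $\ell\ge n$. With $K=D-1-\deg Y_0$, the polynomial
\[
 Y(x)=x^K\sum_{i=0}^{r-1}R^iY_i(x)
\]
is therefore monic of degree $D-1$, and $\|Y\|_1<R^r$. Let $N$ be the least integer with $2^N>R^r(2D)^{3rd}$, and define
\begin{equation}\label{eq:F}
 F_e=2^{N+e}P_e+Y\quad(e\in[n]),\qquad F=F_1F_2\cdots F_n .
\end{equation}

\begin{proposition}\label{prop:factors}
The polynomials $F_1,\ldots,F_n$ are primitive, irreducible, and pairwise nonassociate, and none of their roots is an algebraic integer. The proper divisors of $F$ are the polynomials $\pm F_J$ with $\varnothing\ne J\subsetneq[n]$.
\end{proposition}

\begin{proof}
All roots of $P_e$ are roots of unity. By Lemmas~\ref{lem:combine} and~\ref{lem:no-common-root}, the polynomial $Y$ vanishes at no root of unity. Thus $P_e$ and $Y$ have no common root. By \eqref{eq:U-and-P}, $P_e$ is a quotient of products of binomials with at most $3rd$ binomials in all. Proposition~\ref{prop:criterion}, with $A=P_e$, $B=Y$, and $N+e$ in place of $N$, now shows that $F_e$ is primitive and irreducible with leading coefficient $2^{N+e}$.

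These leading coefficients are distinct, so the $F_e$ are nonassociate. They exceed $1$, so no root is an algebraic integer. The last assertion follows from unique factorization in $\mathbb Z[x]$.
\end{proof}

\subsection{The gap survives the perturbation}

We now count the terms of each divisor. The point is that a single factor $Y_i$ cancels the denominator of any $P_I$ at every scale other than the $i$-th.

\begin{proposition}\label{prop:gap}
Let $J\subseteq[n]$ be nonempty. If $J$ is balanced, then $|\supp(F_J)|\le\ell^2$. Otherwise $|\supp(F_J)|>\ell^{\,r-1}$.
\end{proposition}

\begin{proof}
Let $\Lambda=\{a\ell+b:0\le a,b<\Delta\}$, a set of $\Delta^2$ integers in $[0,\Delta\ell)$. Let $\Omega$ be the set of integers
\[
 uK+\sum_{h=0}^{r-1}a_hM^h
\]
in which $0\le u\le n$, every $a_h$ is an integer in $[0,\Delta\ell)$, and all but at most one of the $a_h$ belong to $\Lambda$. By \eqref{eq:n-large} we have $(n+1)r\le\Delta$, and hence
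\[
 |\Omega|\le(n+1)\,r\cdot\Delta\ell\cdot\Delta^{2(r-1)}\le\Delta^{2r}\ell=\ell^2 .
\]

Expanding the product $F_J$ gives
\begin{equation}\label{eq:expansion}
 F_J=c_JP_J+E_J,\qquad E_J=\sum_{I\subsetneq J}c_IP_I\,Y^{|J|-|I|},
\end{equation}
where $c_I=\prod_{e\in I}2^{N+e}$. We claim that $\supp(E_J)\subseteq\Omega$.

Fix $I\subsetneq J$ and put $u=|J|-|I|$, so that $1\le u\le n$. The polynomial $P_IY^u$ is a linear combination of the products
\[
 x^{uK}P_I\,Y_{i_1}\cdots Y_{i_u}=x^{uK}\prod_{h=0}^{r-1}f_h\bigl(x^{M^h}\bigr),\qquad f_h=U_I\,T^{nw_h}.
\]
Here $w_h\le n$ is the number of entries of $(i_1,\ldots,i_u)$ that differ from $h$. For every $h$,
\[
 \deg f_h\le nd\ell+n^2d\le2nd\ell<\Delta\ell .
\]
If $h\ne i_1$, then $w_h\ge1$, so $nw_h\ge|I|$ and
\[
 f_h(x)=T(x^\ell)^{|I|}\cdot\Bigl(V_I(x)\,T(x)^{nw_h-|I|}\Bigr).
\]
The first factor is a polynomial in $x^\ell$ of degree at most $nd<\Delta$. The second is a polynomial in $x$ of degree $nw_hd<\Delta$. Thus $\supp(f_h)\subseteq\Lambda$ for all $h\ne i_1$, which proves the claim.

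If $J$ is balanced, Lemma~\ref{lem:pole} gives $U_J=T(x^\ell)^{|J|}$, whose support lies in $\Lambda$. Then $\supp(P_J)\subseteq\Omega$ as well, and \eqref{eq:expansion} gives $|\supp(F_J)|\le\ell^2$.

If $J$ is not balanced, every exponent of $P_J$ outside $\Omega$ still occurs in $F_J$. By Lemma~\ref{lem:dense},
\[
 |\supp(F_J)|\ge\ell^{\,r-1/2}-\ell^2>\ell^{\,r-1},
\]
since $r\ge3$ and $\ell>4$.
\end{proof}

\section{Choosing the parameters and completing the reduction}

It remains to choose $r$ and to check that the coefficients are short enough for the gap to persist when measured against the size of the input.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Carry out the construction of Section~\ref{sec:construction} with
\[
 r=3C+1,\qquad s=\ell^3 .
\]
Implied constants below depend only on $C$. By repeating sets, we may assume that $n$ exceeds any given constant.

By \eqref{eq:n-large} we have $n\le d\le2n^3$. Hence $\ell$, $M$, $D$, $s$, and $\deg F=nD$ are all $n^{O(1)}$, and
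\[
 N\le r^2nd+3rd\log_2(2D)+1=O(n^4).
\]
Each quotient $(x^{a\ell}+1)/(x^a+1)$ has norm $\ell$, and $\|\cdot\|_1$ is submultiplicative. Therefore $\|P_e\|_1\le(2\ell)^{rd}$, and $\log_2\|F_e\|_1=O(n^4)$. All degrees and coefficient lengths in the construction are thus polynomial in $n$, so $F$ can be computed in polynomial time by dense arithmetic.

For every $J\subseteq[n]$, the same estimates give
\[
 \log_2\bigl(2\|F_J\|_1(1+\deg F_J)\bigr)=O(n^5).
\]
This is at most $\ell$ for large $n$, because $\ell\ge n^{6r}$. By Proposition~\ref{prop:gap}, it follows that
\begin{equation}\label{eq:size-balanced}
 \size(F_J)\le\ell^3=s\qquad\text{for every nonempty balanced }J.
\end{equation}
In particular, $\size(F)\le s$.

If there is an exact cover, Lemma~\ref{lem:balanced} supplies a nonempty proper balanced set $J$. Its complement is also balanced, so (1) follows from \eqref{eq:size-balanced} with $G=F_J$ and $H=F_{[n]\setminus J}$. If there is no exact cover, no nonempty proper subset of $[n]$ is balanced. By Propositions~\ref{prop:factors} and~\ref{prop:gap}, every proper divisor then has more than $\ell^{\,r-1}=s^C$ terms, which is (2). Assertion (3) follows from Proposition~\ref{prop:factors} and the bounds above.
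\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C$ so that, for $s\ge2$, the supposed algorithm halts within $s^C$ steps on all inputs satisfying its hypothesis. Given an instance of \textsc{Exact Cover}, compute $F$ and $s$ by Theorem~\ref{thm:reduction} with this $C$. Run the algorithm for $s^C$ steps, and accept if and only if it has output a proper divisor of $F$. This can be tested in polynomial time by comparing degrees and then dividing, because $\deg F$ is polynomially bounded.

If there is an exact cover, the hypothesis holds by Theorem~\ref{thm:reduction}(1), and we accept. If there is none, Theorem~\ref{thm:reduction}(2) shows that no proper divisor can be written down in $s^C$ steps, and we reject. So \textsc{Exact Cover} lies in $\mathrm P$. For a randomized algorithm, the same procedure never accepts wrongly, and it places \textsc{Exact Cover} in $\mathrm{RP}$.
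\end{proof}

\section{Sparse Irreducible Factors}

Theorem~\ref{thm:irreducible} combines Proposition~\ref{prop:criterion} with Plaisted's encoding \cite{Plaisted77} and the support estimate of \cite[Sections~2--3]{Mishra}. That estimate rests on two published results. Write $\mathcal M(P)$ for the Mahler measure of $P$. It is multiplicative, equals $1$ on cyclotomic polynomials, and satisfies $\mathcal M(P)\le\|P\|_1$.

\begin{theorem}[{Akhtari--Vaaler \cite[Theorem~1.1]{AV}}]\label{thm:AV}
If the nonzero coefficients of $P\in\mathbb C[x]$ are $c_0,\ldots,c_{t-1}$, listed by increasing exponent, then $|c_j|\le\binom{t-1}{j}\mathcal M(P)$ for every $j$.
\end{theorem}

Summing over $j$ gives
\begin{equation}\label{eq:AV}
 |P(z)|\le2^{|\supp(P)|-1}\mathcal M(P)\qquad(|z|=1).
\end{equation}

\begin{theorem}[{Bzd\k{e}ga--Herrera-Poyatos--Moree \cite[Corollary~22]{BHM}}]\label{thm:BHM}
Let $\delta$ be a product of $k\ge1$ distinct primes, each congruent to $\pm2$ modulo $5$, and let $\xi$ be a primitive fifth root of unity. Then the cyclotomic polynomial $\Phi_\delta$ satisfies
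\[
 \log|\Phi_\delta(\xi)|=(-2)^{k-1}\log|1+\xi| .
\]
\end{theorem}

The two values of $|1+\xi|$ are $(1+\sqrt5)/2>2^{2/3}$ and its reciprocal. Hence there are primitive fifth roots $\xi_+$ and $\xi_-$, depending only on $k$, such that
\begin{equation}\label{eq:fifth}
 |\Phi_\delta(\xi_+)|>2^{2^k/3},\qquad|\Phi_\delta(\xi_-)|<2^{-2^k/3}
\end{equation}
for all such $\delta$.

By a \emph{system} we mean a list of linear equations whose coefficients and right-hand sides lie in $\{0,1\}$, to be solved in $z_1,\ldots,z_k\in\{0,1\}$. After repeating sets so that $m\le k$, an instance of \textsc{Exact Cover} is a system with at most $k$ equations.

\begin{proposition}\label{prop:system}
There are absolute constants $k_0$ and $c_1$ with the following property. From a system with $k\ge k_0$ unknowns and at most $2k$ equations, one can compute in polynomial time a nonconstant primitive $F\in\mathbb Z[x]$ with $\size(F)\le k^{c_1}$. If the system has no solution, then $F$ is irreducible. If it has a solution, then $F$ is reducible and every irreducible factor of $F$ has more than $2^{k-2}$ terms.
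\end{proposition}

\begin{proof}
Add unknowns $z_{k+1},\ldots,z_{2k}$ and equations $z_e+z_{k+e}=1$ for $e\le k$. Every solution of the enlarged system has exactly $k$ zeros. Write its equations as $\sum_ea_{je}z_e=b_j$ for $1\le j\le w$, where $w\le3k$.

Let $p_1<\cdots<p_{2k}$ be the first $2k$ primes congruent to $\pm2$ modulo $5$, and let $L$ be their product. The prime number theorem for progressions gives $p_{2k}=O(k\log k)$. To a divisor $\delta$ of $L$, attach the vector $z(\delta)$ with $z_e(\delta)=0$ if $p_e\mid\delta$ and $z_e(\delta)=1$ otherwise. This is a bijection from the divisors of $L$ onto $\{0,1\}^{2k}$. At a root of unity of order $\delta$, the sum
\[
 C_e(x)=1+x^{L/p_e}+\cdots+x^{(p_e-1)L/p_e}
\]
takes the value $p_ez_e(\delta)$. Put
\[
 B_0=x^L-1,\qquad B_j=\sum_{e=1}^{2k}a_{je}\frac{L}{p_e}\,C_e-b_jL\quad(1\le j\le w).
\]
The common roots of $B_0,\ldots,B_w$ are then the roots of unity of those orders $\delta\mid L$ for which $z(\delta)$ is a solution.

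Let $R=(2k+2)L$, which exceeds every $\|B_j\|_1$. Set
\[
 A=x(x^L-1),\qquad B=\sum_{j=0}^wR^jB_j,\qquad F=2^NA+B,
\]
where $N$ is least with $2^N>2(L+1)\|B\|_1$. The polynomial $F$ has at most $4+\sum_ep_e$ terms, and its exponents and coefficients have $k^{O(1)}$ bits. So it has size $k^{O(1)}$ and is computable in polynomial time.

The polynomial $B$ is monic of degree $L$, and $B(0)\equiv-1\pmod R$, so $B(0)\ne0$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:combine}, we have $F=\Phi Q$, where $Q$ is primitive, irreducible, and not monic, and $\Phi$ is a product of positive powers of those $\Phi_\delta$ for which $z(\delta)$ is a solution. If there is no solution, then $F=Q$.

Suppose that there is a solution, so that $\Phi\ne1$. Each $\delta$ that occurs has exactly $k$ prime factors. By \eqref{eq:AV} and \eqref{eq:fifth}, each corresponding $\Phi_\delta$ has more than $2^k/3$ terms.

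To treat $Q$, note that $F(\xi_-)\ne0$. Indeed, $5\nmid L$, and no root of $Q$ is an algebraic integer. The norm of $F(\xi_-)$ is therefore a positive integer, equal to $|F(\xi_+)|^2|F(\xi_-)|^2$. This gives $|F(\xi_-)|\ge1/\|F\|_1$, and by \eqref{eq:fifth},
\[
 |Q(\xi_-)|=\frac{|F(\xi_-)|}{|\Phi(\xi_-)|}>\frac{2^{2^k/3}}{\|F\|_1}.
\]
Since $\mathcal M(Q)=\mathcal M(F)\le\|F\|_1$, inequality \eqref{eq:AV} yields
\[
 |\supp(Q)|>2^k/3-2\log_2\|F\|_1,
\]
which exceeds $2^{k-2}$ when $k$ is large.
\end{proof}

The search statement now follows from the self-reduction argument that Selman used for P-selective sets \cite{Selman}.

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Start from an instance of \textsc{Exact Cover}, padded so that $k$ is large and $m\le k$, and regard it as a system. Part (1) follows from Proposition~\ref{prop:system} with $c=1/(2c_1)$, because $\size(F)^c\le\sqrt k\le k-2$.

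For (2), suppose that such an algorithm exists. We fix the unknowns one at a time. At step $e$, let $\Sigma_0$ and $\Sigma_1$ be obtained from the current system by adding the equation $z_e=0$ or $z_e=1$, respectively. Both have at most $2k$ equations. Let $F^{(0)}$ and $F^{(1)}$ be their polynomials from Proposition~\ref{prop:system}. Run the algorithm on $F^{(0)}F^{(1)}$ with $s=\lceil k^{c_1}\rceil$, and stop it when its time bound expires. That bound is $k^{O(1)}$, which is less than $2^{k-2}$ for large $k$. Keep $\Sigma_1$ if the output is $\pm F^{(0)}$, and keep $\Sigma_0$ otherwise.

We check that a solvable system stays solvable. This is clear if both $\Sigma_0$ and $\Sigma_1$ are solvable. Suppose instead that $\Sigma_b$ is unsolvable and $\Sigma_{1-b}$ is solvable. Then $F^{(b)}$ is an irreducible factor with at most $s$ terms, so the algorithm must return an irreducible factor. Those of $F^{(1-b)}$ are too long to be written in the available time. The output is therefore $\pm F^{(b)}$, which differs from the reducible polynomials $\pm F^{(1-b)}$, and we keep $\Sigma_{1-b}$.

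After $k$ steps all unknowns have been fixed. The resulting vector solves the original system if any vector does, so testing it decides \textsc{Exact Cover} in polynomial time.
\end{proof}

\end{document}
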